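# Exact spinning generalizations for the Bronnikov-Ellis wormholes and for the vacuum ring wormholes

Claude

*Autonomous unpublished manuscript*

## Abstract

Globally regular, asymptotically flat spinning versions of the Bronnikov-Ellis wormholes have so far been known only perturbatively or numerically. We prove that the corresponding boundary value problem has exactly one solution for every angular momentum and every asymmetry between the two asymptotic regions, and we find this solution exactly. Its Ernst potential is given by a Jacobi inversion problem of genus two, which reduces to genus one for symmetric wormholes. In the symmetric case the mass, angular momentum, scalar charge, quadrupole moment and throat radius are elementary functions of one angle. They obey $|J|>M^2$, and the extremal Kerr values are approached for fast rotation. The slower half of the symmetric family coincides, on each side of the throat, with a disk solution of Lenells and Pei. Omitting the scalar field gives the spinning vacuum ring wormholes.

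## I. Introduction

A traversable wormhole requires a violation of the null energy condition [1], and the simplest matter that provides it is a phantom scalar field $\Phi$. The static solutions of this theory are due to Bronnikov and to Ellis (BE) [2,3]. In units of their length scale $\mu$ they read

$$
ds^2=-e^{2\delta\Psi}dt^2+e^{-2\delta\Psi}\left[dx^2+(x^2+1)(d\vartheta^2+\sin^2\vartheta\, d\varphi^2)\right],\qquad \Phi=\sqrt{1+\delta^2}\,\Psi, \tag{1.1}
$$

where $\Psi=\arctan x$ and $x\in\mathbb R$. The parameter $\delta$ measures the asymmetry between the two asymptotic regions.

Their spinning versions were studied perturbatively by Kashargin and Sushkov [4] and numerically by Kleihaus, Kunz and Chew [5,6]. Volkov [7] used the dressing procedure of Eris and Gurses [8] to reduce the problem to the vacuum Ernst equations for the ring wormhole [9]. He solved these equations to fourth order in the rotation for $\delta=0$ and asked whether the series can be promoted to an exact solution. His recent paper [10] treats the problem numerically and leaves this question open, and recent stability studies also rely on numerical backgrounds [11]. The exact stationary wormholes known in this theory are singular, carry a NUT charge, or fail to be asymptotically flat [7,12,13].

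The closest exact result was obtained in a different context. Lenells and Pei [14] solved a Neumann problem for a rotating disk in terms of elliptic theta functions, without giving it a physical interpretation. We shall see that their solution is one side of the wormhole with $\delta=0$ and $|J|<1/\pi$.

In what follows we treat all values of $J$ and $\delta$. We first prove existence and uniqueness, adapting Weinstein's harmonic map method [15]. We then compute the solution by integrating the associated linear system along the boundary, an idea due to Neugebauer and Meinel [16]. The result, Eq. (7.3), belongs to the hyperelliptic class of [17,18], and its parameters are fixed by Eqs. (6.6)–(6.8). For $\delta=0$ and $J>0$ these relations become

$$
\Omega=\sin\alpha,\qquad M=\frac{1-\alpha\cot\alpha}{\pi},\qquad J=\frac{M}{\sin\alpha},\qquad C^2=1-\frac{\alpha^2}{\pi^2},\qquad 0<\alpha<\pi. \tag{1.2}
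$$

Here $\Omega$ is the relative angular velocity of the two asymptotic regions, and $\Phi=C\Psi$. The equator of the throat has radius $1/\cos(\alpha/2)$ and moves with velocity $\sin(\alpha/2)$.

## II. The theory

The field equations are $R_{\mu\nu}=-2\partial_\mu\Phi\,\partial_\nu\Phi$ and $\Box\Phi=0$. As in [5–7,10], the metric is chosen as

$$
ds^2=-e^{2V}dt^2+e^{-2V}\left\{e^{2K}\left[dx^2+(x^2+1)d\vartheta^2\right]+\rho^2(d\varphi-w\,dt)^2\right\}, \tag{2.1}
$$

with $y=\cos\vartheta$, $\rho^2=(x^2+1)(1-y^2)$ and $z=xy$. Setting $Z=\operatorname{arcsinh}x+i\vartheta$, one has $\zeta\equiv z+i\rho=\sinh Z$. The strip $0\le\vartheta\le\pi$ is therefore a double cover of the half-plane $\rho\geq0$, branched at the *ring* $x=y=0$, where $\zeta=i$. Its edges $y=1$ and $y=-1$ will be called the north and south axes.

Let $\mathcal B_d$ be $\mathbb R\times S^{d-1}$ with the metric $dx^2+(x^2+1)g_{S^{d-1}}$. A function of $x,\vartheta$ can be regarded as a function on $\mathcal B_3$ or on $\mathcal B_5$. The Ernst equations then take the form

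$$
\Delta_3V=\tfrac12\rho^2e^{-4V}|\nabla w|^2,\qquad \operatorname{div}_5\left(e^{-4V}\nabla w\right)=0, \tag{2.2}
$$

which has no singular coefficients on the axes. The scalar obeys $\Delta_3\Phi=0$. If it has limits at both ends, the maximum principle gives $\Phi=C\Psi$ up to an additive constant.

Put $\lambda=e^{\pi\delta}$. We call a solution of (2.2) *regular* if it is smooth on $\mathcal B_3$ and, for $x\to\pm\infty$,

$$
V=\pm\frac{\pi\delta}{2}-\frac{M_\pm}{|x|}+o(|x|^{-1}),\qquad w=w(\pm\infty)+\frac{2J\lambda^{\pm2}}{x^3}+o(|x|^{-3}), \tag{2.3}
$$

where the expansions may be differentiated once. We set $w(\infty)=0$ and $w(-\infty)=\Omega$. The ADM masses are $\lambda^{\mp1/2}M_\pm$. The angular momentum $J$ is the same at both ends because the second equation in (2.2) is a conservation law. Integrating (2.2) gives the Smarr relation of [6],

$$
M_++M_-=2\Omega J=\tfrac14\int(x^2+1)\rho^2e^{-4V}|\nabla w|^2\,dx\,dy . \tag{2.4}
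$$

In particular, $\Omega J>0$ if $J\ne0$.

## III. Existence and uniqueness

We show that *for every $(J,\delta)\in\mathbb R^2$ there is exactly one regular solution.*

### A. Uniqueness

Define $X=\rho^2e^{-2V}$ and the twist potential $\chi$ by

$$
\chi_{,y}=-(x^2+1)\rho^2e^{-4V}w_{,x},\qquad \chi_{,x}=(1-y^2)\rho^2e^{-4V}w_{,y}. \tag{3.1}
$$

One can normalize it so that $\chi=\pm4J+O((1-y^2)^2)$ near $y=\pm1$, uniformly in $x$. Away from the axes, $(X,\chi)$ is a harmonic map from $\mathcal B_3$ to the hyperbolic plane with metric $(dX^2+d\chi^2)/X^2$.

The pointwise distance $\mathsf d$ between two maps to this plane is given by

$$
\cosh\mathsf d=\cosh2(V_1-V_2)+\frac{(\chi_1-\chi_2)^2}{2X_1X_2}.
$$

If their tension fields are $\tau_1,\tau_2$, it obeys $\Delta_3\mathsf d\ge-|\tau_1|-|\tau_2|$ in the weak sense [15,19]. For maps with the same $J$ the distance is bounded near the axes. These have zero capacity, so the inequality holds across them.

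For two regular solutions with the same $(J,\delta)$, the distance is thus subharmonic and tends to zero at both ends. Hence it vanishes.

### B. Existence

Consider first the region $|x|\le x_*$ with the boundary conditions

$$
V=\delta\Psi,\qquad (x^2+1)^2e^{-4V}w_{,x}=-6J. \tag{3.2}
$$

Compare a solution with the map defined by $V_0=\delta\Psi$ and $\chi_0=2J(3y-y^3)$. The two agree on the boundary. The comparison map satisfies the $\chi$-equation, and its tension has the norm

$$
\frac{|\nabla\chi_0|^2}{X_0^2}=\frac{36J^2e^{4V_0}(1-y^2)}{(x^2+1)^3}\le\frac{36J^2e^{2\pi|\delta|}}{(x^2+1)^2}.
$$

Since $\Delta_3\Psi^2=2/(x^2+1)^2$, the maximum principle yields

$$
|V-\delta\Psi|\le\tfrac12\mathsf d\le9J^2e^{2\pi|\delta|}\left(\frac{\pi^2}{4}-\Psi^2\right). \tag{3.3}
$$

The $w$-equation is therefore uniformly elliptic on $\mathcal B_5$. The current $e^{-4V}\nabla w$ minimizes $\int e^{4V}|j|^2$ among divergence-free currents $j$ with the same boundary flux. Comparing it with $j=-6J(x^2+1)^{-2}\partial_x$ bounds $\int|\nabla w|^2$ on $\mathcal B_5$ independently of $x_*$.

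Standard elliptic estimates [20] now give the higher bounds. The De Giorgi-Nash and Caccioppoli estimates bound the integral of $|\nabla w|^2$ over five-dimensional balls of radius $r$ by $O(r^{3+2b})$, for some $b\in(0,1/2)$. The source in the $V$-equation then has integral $O(r^{1+2b})$ over three-dimensional balls, which bounds $V$ in $C^{2b}$. Schauder estimates, applied alternately to the two equations, bound all derivatives.

Given an axisymmetric $V\in C^{1/2}$, solve the linear Neumann problem for $w$. Then solve $\Delta_3\hat V=\frac12\rho^2e^{-4V}|\nabla w|^2$ with zero boundary values. The map $V-V_0\mapsto\hat V$ is continuous and compact. If $V-V_0=s\hat V$ with $0\le s\le1$, then $(V,\sqrt s\,w)$ solves (2.2), (3.2) with $J$ replaced by $\sqrt s\,J$, so the above bounds apply. The Leray-Schauder theorem gives a solution.

A subsequence converges as $x_*\to\infty$, and the limit obeys (3.3). Since $w$ has finite energy, it tends to a constant at each end. Comparison with the Green function of a uniformly elliptic operator in five dimensions [21] shows that it does so at the rate $|x|^{-3}$. Rescaled interior estimates give $\nabla w=O(x^{-4})$ and $\nabla V=O(x^{-2})$. Thus $\Delta_3V$ and $\Delta_5w$ are $O(x^{-6})$, and (2.3) follows.

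All these estimates are locally uniform in $(J,\delta)$. By compactness and uniqueness, *the solution and the constants $\Omega,M_\pm$ depend continuously on $(J,\delta)$.* Uniqueness also shows that $V,w$ are even in $y$, and that $\delta\to-\delta$ acts as

$$
V(x,y)\to V(-x,y),\qquad w(x,y)\to\Omega-w(-x,y). \tag{3.4}
$$

From now on we take $J>0$, so that $\Omega>0$.

## IV. The scalar dressing

The first order equations for $K$ [7] can be written as

$$
K_{,Z}=\frac{2i\rho\,\mathcal T}{\cosh Z},\qquad \mathcal T=V_{,Z}^2-\tfrac14\rho^2e^{-4V}w_{,Z}^2+(1-C^2)\Psi_{,Z}^2 . \tag{4.1}
$$

They are integrable by (2.2) and imply the remaining Einstein equation. The amplitude $K$ diverges logarithmically at the ring unless $\mathcal T$ vanishes there, that is, unless

$$
C^2=1+\left[V_{,x}^2-\tfrac14e^{-4V}w_{,x}^2\right]_{x=y=0}. \tag{4.2}
$$

For $\delta=0$ this condition appears in [10]. We take (4.2) as the definition of $C^2$ and prove in Section VI that it is positive.

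With this choice $K$ is smooth. Indeed, the integrability condition reads

$$
\cosh\bar Z\;\partial_{\bar Z}(\rho\mathcal T)=-\cosh Z\;\partial_Z(\rho\bar{\mathcal T}).
$$

Expand it in $\tau=Z-i\pi/2$ and $\bar\tau$, and keep the terms free of $\tau$. It follows that the Taylor series of $\rho\mathcal T$ is divisible by $\tau$, so (4.1) is smooth at the ring.

Moreover, $K$ is constant along each axis and $K_{,Z}=O(x^{-2})$. It can therefore be set to zero on both axes and at both ends. The metric (2.1) is then smooth on $\mathbb R^2\times S^2$ and asymptotically flat at both ends, with bounded $V,w,K$.

The vacuum ring wormhole is obtained by dropping $\Phi$ and adding $\frac12C^2\ln[(x^2+y^2)/(x^2+1)]$ to $K$. Its ring has the tension $-C^2/4$ [7,10].

## V. The linear system

Let $G$ be the $(t,\varphi)$ block of the metric and $\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, so that $(G\varepsilon)^2=\rho^2$. Set $*dz=d\rho$ and $*d\rho=-dz$. By (2.2) there is a real matrix $B$ on the strip such that

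$$
dB=\rho^{-1}G\varepsilon*dG,\qquad B-B^T=2z\varepsilon .
$$

Put $H=G+iB$ and $Y=\frac i2H\varepsilon$. The Ernst potential is $\mathcal E=f+i\psi=-H_{11}$, normalized by $\mathcal E\to\lambda$ for $x\to\infty$. It is smooth everywhere, including the ergoregion. On the axes $B_{21}$ and $B_{22}$ are constant, and

$$
f=e^{2V},\qquad \psi_{,z}=2w. \tag{5.1}
$$

We use the linear system of Kinnersley-Chitre and Hauser-Ernst [22] in the form

$$
dF=\left(\frac{\partial Y}{k-\zeta}+\frac{\bar\partial Y}{k-\bar\zeta}\right)F, \tag{5.2}
$$

where $k$ is a complex parameter. Since $G\varepsilon\,\partial H=\rho\,\partial H$ and $G\varepsilon\,\bar\partial H=-\rho\,\bar\partial H$, it is equivalent to $[k-\frac i2(H+H^\dagger)\varepsilon]\,dF=dY\,F$. Its integrability follows from $H_{,\zeta}^\dagger\varepsilon H_{,\zeta}=H_{,\bar\zeta}^\dagger\varepsilon H_{,\bar\zeta}=0$, which holds because $G\varepsilon$ has real eigenvectors.

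### A. Transport along the boundary

On either axis, (5.2) is solved by

$$
F_0=\begin{pmatrix}-1/(k-z)&\mathcal E/(k-z)\\0&2i\end{pmatrix}.
$$

Transport along a path joining two axis points takes $F_0$ to $F_0$ multiplied on the right by a matrix, which we call the *transfer matrix*. It is holomorphic in $k$. It does not change when the path is deformed or its ends slide along the axes, provided that the points where $\zeta=k$ or $\bar\zeta=k$ are avoided.

Take real $k$ and the small semicircle $\zeta=k+re^{i\phi}$, $0\le\phi\le\pi$, at the north axis. With $f$ evaluated at its center, the four forms

$$
dY_{11}-dz,\qquad dY_{22},\qquad r\,dY_{12},\qquad r^{-1}\left(dY_{21}+\tfrac{i}{2f}\,d\rho^2\right) \tag{5.3}
$$

have norms $O(r)$. Multiply the first row of $F$ by $r$ and let $r\to0$. The equations for the two rows become $dF_1/d\phi=0$ and $dF_2/d\phi=(i/f)\sin\phi\,F_1$. This gives the transfer matrix

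$$
N(k)=\frac1f\begin{pmatrix}i\psi&f^2+\psi^2\\1&-i\psi\end{pmatrix}_{z=k},\qquad N^2=1. \tag{5.4}
$$

In particular, the axis data are real analytic.

On a large semicircle of radius $r$ in the end $x\to\infty$, the forms (5.3) with $f=\lambda$ are $O(1/r)$ by (2.3). The same calculation, now valid for any complex $k$, gives the transfer matrix $S_+$, where

$$
S_\pm=\begin{pmatrix}0&\lambda^{\pm1}\\\lambda^{\mp1}&0\end{pmatrix}.
$$

At the other end one must replace $\partial_t$ by $\partial_t+\Omega\partial_\varphi$. Then $G\to LGL^T$ and $F\to LF$, with $L=\begin{pmatrix}1&\Omega\\0&1\end{pmatrix}$. The new Ernst potential $\mathcal E'$ is normalized to tend to $1/\lambda$ at that end. By (5.1) and the equatorial symmetry, $\mathcal E=\mathcal E'+2i\Omega(z\mp\ell)$ on the axes $y=\pm1$, for some real constant $\ell$. Hence $F_0'=LF_0T_{N,S}$ on the north and south axes, where

$$
T_{N,S}=\begin{pmatrix}1&ip_{N,S}\\0&1\end{pmatrix},\qquad p_N=2\Omega(k-\ell),\qquad p_S=2\Omega(k+\ell).
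$$

The transfer matrix from north to south through this end is therefore $T_SS_-T_N^{-1}$. Going once around the whole boundary gives

$$
\mathcal M=T_NS_-T_S^{-1}S_+=\begin{pmatrix}\lambda^{-2}+p_Np_S&i\lambda^2p_N\\-ip_S&\lambda^2\end{pmatrix}. \tag{5.5}
$$

This matrix is *polynomial* in $k$, which makes the problem solvable. Its eigenvalues are $e^{\pm2\eta}$, where

$$
\sinh^2\eta=\sinh^2\pi\delta+\Omega^2(k^2-\ell^2). \tag{5.6}
$$

Let $D(k)$ be the transfer matrix from north to south along $x=0$, and put $\mathcal N=S_+D$. This is holomorphic outside the segment $[-i,i]$ and meromorphic at infinity. Deforming the path $x=0$ to either end gives

$$
N=\mathcal N\quad(k>0),\qquad N=\mathcal M\mathcal N\quad(k<0). \tag{5.7}
$$

It follows that $\mathcal N(\infty)=S_+$, and that $\mathcal N$ and $\mathcal M\mathcal N$ are traceless and square to one for all $k$.

Bending the path slightly continues $\mathcal N$ across the open segment from either side. Since $N$ is analytic at $k=0$, the right and left boundary values are related on the whole open segment by

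$$
\mathcal N_{\rm r}=\mathcal M\,\mathcal N_{\rm l}. \tag{5.8}
$$

The identity $\operatorname{tr}\mathcal MN=0$ holds for $k>0$, and hence on the whole north axis. It reads

$$
\left(\lambda^2+p_S\psi-\cosh2\eta\right)^2+p_S^2f^2=\cosh^22\eta-1. \tag{5.9}
$$

Thus $\cosh2\eta$, which is large for large real $k$, cannot drop below 1 on the real line. We may therefore write $\sinh^2\eta=\sinh^2\eta_0+\Omega^2k^2$ with real $\eta_0$. If $\eta_0=0$, then (5.9) forces $\ell=0$, and (5.6) gives $\delta=0$. Conversely, $\delta=0$ implies $\eta_0=\ell=0$. We choose $\eta_0$ to have the sign of $\delta$.

Finally, inserting (2.3) and (5.1) into (5.9) gives

$$
\ell=2M_+-2\Omega J=M_+-M_- . \tag{5.10}
$$

### B. Behavior at the ring

Away from the axes, put $w_\pm=w\pm e^{2V}/\rho$. The vectors $n_\pm=(-w_\pm,1)^T$ obey $G\varepsilon n_\pm=\pm\rho\, n_\pm$ and $dn_\pm=a_\pm(n_+-n_-)$, where $a_\pm=dw_\pm/(w_+-w_-)$. Substituting

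$$
F=\frac{n_+\tilde F_1}{\sqrt{k-\zeta}}+\frac{n_-\tilde F_2}{\sqrt{k-\bar\zeta}},\qquad \gamma^2=\frac{k-\bar\zeta}{k-\zeta},
$$

brings (5.2) to the form

$$
d\tilde F=\begin{pmatrix}-a_+&-\gamma a_-^{1,0}-\gamma^{-1}a_-^{0,1}\\ \gamma a_+^{1,0}+\gamma^{-1}a_+^{0,1}&a_-\end{pmatrix}\tilde F. \tag{5.11}
$$

At the ring one has $a_\pm=c_\pm dx$ with $c_\pm=\frac12e^{-2V}w_{,x}\pm V_{,x}$. By (4.2), the matrix $A=i\begin{pmatrix}0&-c_-\\c_+&0\end{pmatrix}$ has eigenvalues $\pm\nu$ with $\nu^2=1-C^2$.

For $k=i$ the ring is the only singular point in the strip. Near it $\gamma\simeq2i/\tau$, and the matrix in (5.11) equals $A\,d\tau/\tau$ plus bounded terms. Shrinking the boundary loop to the ring gives $\operatorname{tr}\mathcal M(i)=2\cos2\pi\nu$, that is,

$$
\sinh^2\eta_0-\Omega^2=\sinh^2\sqrt{\sigma_1},\qquad \sigma_1\equiv\pi^2(C^2-1). \tag{5.12}
$$

We also need the growth of $D$ near $k=i$. On the path $x=0$ one has $\zeta=i\cos\theta$, where $\theta=\vartheta-\pi/2$. Since $\int|\gamma|\,d\theta=O(|\ln|k-i||)$ uniformly in the direction of approach, Gronwall's inequality shows that $D$ grows at most as a power of $|k-i|^{-1}$. For $k=i(1+s)$ with $s\to0^+$ one has, more precisely,

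$$
\|D\|=s^{-|\operatorname{Re}\nu|+o(1)}. \tag{5.13}
$$

To see this, use the variable $T=\frac12\int\gamma\,d\theta$ on a small interval $|\theta|\le\theta_0$. Its range is $\ln(1/s)+O(1)$, and the system becomes $d\tilde F/dT=[A+O(\theta_0+\sqrt s)]\tilde F$. The growth exponent of a constant coefficient system is stable under uniformly small perturbations [23]. The rest of the path contributes factors that are bounded together with their inverses. Since $\theta_0$ is arbitrary, (5.13) follows.

## VI. The solution on the axis

### A. Reduction to a scalar problem

Let $\delta\ne0$. The pairs $P=(k,q)$ with $q=\sinh2\eta$ form the smooth elliptic curve

$$
\mathcal C:\quad q^2=4(\sinh^2\eta_0+\Omega^2k^2)(\cosh^2\eta_0+\Omega^2k^2),
$$

on which $e^{2\eta}$ is single-valued. A star denotes the involution $q\to-q$, and $\infty^\pm$ are the points where $q\simeq\pm2\Omega^2k^2$.

The vector $v=(i(e^{2\eta}-\lambda^2),\,p_S)^T$ obeys $\mathcal Mv=e^{2\eta}v$. Since $\mathcal N\mathcal M\mathcal N=\mathcal M^{-1}$, one has $\mathcal Nv=ih\,v^*$, where

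$$
h=\frac{e^{2\eta}-\lambda^2-p_S\psi}{p_Sf},\qquad hh^*=-1. \tag{6.1}
$$

For complex $k$ the quantities $1/f$ and $\psi/f$ are read off from $\mathcal N$. The function $h$ determines the axis data at $z=k>0$:

$$
\mathcal E=\frac1{p_S}\left[\frac{2qh}{1+ih}+i\left(e^{2\eta}-\lambda^2\right)\right]. \tag{6.2}
$$

It has the following properties.

1. Across the lifts of $(-i,i)$ it jumps as $h_{\rm l}=e^{2\eta}h_{\rm r}$, by (5.8).
2. It has a simple zero at the point $k=-\ell$, $\eta=\pi\delta$, and a simple pole at the starred point. Indeed, $\mathcal N_{21}(-\ell)\ne0$ by (5.7), because $\mathcal M(-\ell)$ is triangular. There are no other zeros or poles at finite $k\neq\pm i$.
3. At $\infty^+$ one has $h=(2\Omega k/\lambda)\left[1+2\Omega J/k+O(k^{-2})\right]$, by (2.3) and (5.10).

### B. Solving the scalar problem

Equation (5.12) implies $\sigma_1<\eta_0^2$. For $\sigma_1\le\sigma\le\eta_0^2$ define

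$$
\kappa(\sigma)=\frac1\Omega\sqrt{\sinh^2\eta_0-\sinh^2\sqrt\sigma},\qquad d\varpi=\frac{d\sigma}{4\pi\Omega^2\kappa},
$$

so that $\kappa(\sigma_1)=1$. Let $\Gamma$ be the path on $\mathcal C$ from $k=-i$ to $k=i$ on which $\eta^2=\sigma$ and $k=\mp i\kappa(\sigma)$. Along it, $\sigma$ first rises from $\sigma_1$ to $\eta_0^2$ and then returns. Since $dk/q=d\eta/(2\Omega^2k)$, one has for any function $g$

$$
\frac1{\pi i}\int_\Gamma g(k)\,\frac{\eta\,dk}{q}=\int_{\sigma_1}^{\eta_0^2}\left[g(i\kappa)+g(-i\kappa)\right]d\varpi . \tag{6.3}
$$

Let $\omega_P=q\,dk'/[q'(k'-k)]$. We claim that $h$ equals

$$
\tilde h(P)=\frac{\Omega k\,e^\eta}{\sinh(\eta+\eta_0)}\exp\left\{-\int_{-\ell}^0\omega_P+\frac1{\pi i}\int_\Gamma\eta'\,\omega_P\right\}, \tag{6.4}
$$

where the first integral is along the real line, with $q'$ of the sign of $\delta$.

The prefactor is a rational function on $\mathcal C$. Its only finite zero and pole lie over $k=0$, and the first integral moves them to $k=-\ell$. By the Plemelj formula, the second integral produces the jump $e^{2\eta}$ across $\Gamma$ and $\Gamma^*$. The projection of $\Gamma$ runs along the imaginary axis, and retraced parts cancel because $e^{2\eta}$ is single-valued. Thus $\tilde h$ has properties 1 and 2, and $\tilde h\tilde h^*=-1$.

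The ratio $\varrho=h/\tilde h$ is therefore holomorphic and nonzero at finite $k\ne\pm i$, with $\varrho\varrho^*=1$. Both $h$ and $\tilde h$ grow at most as powers near $k=i$, so $\varrho$ has some integer order $j$ there. We show that $j=0$.

If $k=i$ is a branch point of $\mathcal C$, this follows from $\varrho\varrho^*=1$. Otherwise $2\nu\notin\mathbb Z$, and $\|D\|$ is comparable to $\max(|h|,|h|^{-1})$. The endpoint of $\Gamma$ makes $|\tilde h|$ comparable to $|k-i|^{\pm\operatorname{Re}\nu}$, so (5.13) gives $|j\pm\operatorname{Re}\nu|=|\operatorname{Re}\nu|$. Since $\nu$ is real or imaginary and $2\nu\notin\mathbb Z$, this again forces $j=0$. Complex conjugation gives the same result at $k=-i$.

At infinity we use $2\Omega^2\int_{-\ell}^0k\,dk/q=\eta_0-\pi\delta$ and find

$$
\varrho=\exp\left[\mp2\Omega^2\Delta\,k+O(1/k)\right]\ \text{ at }\infty^\pm,\qquad \Delta\equiv\int_{-\ell}^0\frac{dk}q-2\int d\varpi . \tag{6.5}
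$$

The periods of $d\ln\varrho$ lie in $2\pi i\mathbb Z$. Riemann's bilinear relation then shows that $2\Omega\Delta$ belongs to the period lattice of $\Omega\,dk/q$. This lattice depends only on $\eta_0$, and it does so continuously.

Now vary $J$ at fixed $\delta$. By Section III, $\Omega\Delta$ is continuous in $J$. As $J\to0$ one has $\Omega\to0$, $\ell\to2\delta$, $\eta_0\to\pi\delta\ne0$ and $\sigma_1\to\pi^2\delta^2$. Thus $\Omega\Delta\to0$ while the lattice stays nondegenerate. Hence $\Delta=0$ for all $J>0$. It follows that $\varrho=1$, which proves (6.4).

### C. The parameters

By (3.4) it is enough to state the parameter relations for $\delta>0$. Equations (5.12), (5.6), (2.4) and (5.10) give

$$
\begin{gathered}
\Omega^2=\sinh^2\eta_0-\sinh^2\sqrt{\sigma_1},\qquad \Omega^2\ell^2=\sinh^2\pi\delta-\sinh^2\eta_0,\\
C^2=1+\frac{\sigma_1}{\pi^2},\qquad M_\pm=\Omega J\pm\frac\ell2 .
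\end{gathered} \tag{6.6}
$$

The condition $\Delta=0$ shows that $\ell>0$ and reads

$$
\int_{\eta_0}^{\pi\delta}\frac{d\eta}{\sqrt{\sinh^2\eta-\sinh^2\eta_0}}=\frac1\pi\int_{\sigma_1}^{\eta_0^2}\frac{d\sigma}{\sqrt{\sinh^2\eta_0-\sinh^2\sqrt\sigma}} . \tag{6.7}
$$

Comparing the $1/k$ term of (6.4) with property 3 gives $J=\Omega\left[\int_0^\ell k^2dk/q+2\int\kappa^2d\varpi\right]$, or

$$
2\Omega^2J=\int_{\eta_0}^{\pi\delta}\sqrt{\sinh^2\eta-\sinh^2\eta_0}\;d\eta+\frac1\pi\int_{\sigma_1}^{\eta_0^2}\sqrt{\sinh^2\eta_0-\sinh^2\sqrt\sigma}\;d\sigma . \tag{6.8}
$$

We can now prove that $C^2>0$. The left side of (6.7) is smaller than its value at $\delta=\infty$, which is

$$
I(\eta_0)=\int_0^{\pi/2}\frac{d\phi}{\sqrt{\sinh^2\eta_0+\sin^2\phi}} .
$$

If $\sigma_1\le-\pi^2$, the substitution $\sigma=-\phi^2$ shows that the right side is at least

$$
\frac2\pi\int_0^\pi\frac{\phi\,d\phi}{\sqrt{\sinh^2\eta_0+\sin^2\phi}}=2I(\eta_0),
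$$

which is impossible. Hence *the scalar field is real, and every regular solution of (2.2) gives a globally regular spinning BE wormhole.*

These relations also parametrize the family completely. Let $\mathcal D$ be the connected open set of pairs $\eta_0>0$, $\sigma_1<\eta_0^2$ for which the right side of (6.7) is less than $I(\eta_0)$. On $\mathcal D$, Eqs. (6.6)–(6.8) define continuous functions $J>0$ and $\delta>0$. They provide a left inverse of the continuous map $(J,\delta)\mapsto(\eta_0,\sigma_1)$. The image of this map is therefore closed in $\mathcal D$, and it is open by invariance of domain. So each point of $\mathcal D$ describes exactly one wormhole.

### D. The symmetric case

Let $\delta\to0^+$ at fixed $J>0$. Then $\eta_0\to0$, and $\sigma_1\to-\alpha^2$ with $0\le\alpha\le\pi$. Equation (6.6) gives $\Omega=\sin\alpha$, and $\Omega\neq0$ excludes the endpoints. Equation (6.8) becomes $\pi\Omega^2J=\sin\alpha-\alpha\cos\alpha$. This proves (1.2). The continuous function $\alpha(J)$ tends to $0$ and $\pi$ for $J\to0$ and $J\to\infty$, so every $\alpha\in(0,\pi)$ occurs.

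Using $\Delta=0$, the exponent in (6.4) can be rewritten as

$$
\frac qk\left[\int_{-\ell}^0\frac{k'dk'}{q'(k-k')}+\int\frac{2\kappa^2d\varpi}{k^2+\kappa^2}\right].
$$

The first integral is $O(\delta)$. In the limit one has $h=e^{\eta+\beta}$, and the axis potential for $z>0$ is

$$
\mathcal E=\frac{\cosh\eta-i\sinh\beta}{\cosh(\eta+\beta)},\qquad \sinh\eta=z\sin\alpha,\qquad \beta=\frac{2\cosh\eta}{\pi}\int_0^\alpha\frac{\phi\sin\phi\,d\phi}{\sinh^2\eta+\sin^2\phi}. \tag{6.9}
$$

Equivalently, $\beta=\frac1{\pi i}\int_\Gamma\eta'\omega_P$ with $q$ replaced by $\cosh\eta$. The curve $\mathcal C$ is now the rational curve of pairs $(k,\cosh\eta)$. The path $\Gamma$ is $\eta=i\phi$, $k=i\sin\phi/\Omega$, with $-\alpha\le\phi\le\alpha$.

By (3.4), one has $w=\Omega/2$ and $V_{,x}=0$ at $x=0$. This is the Neumann condition of [14] for a unit disk with angular velocity $\Omega/2$. For $\alpha<\pi/2$, Eq. (6.9) agrees with the axis potential found there. The regular family does not continue to $\Omega>1$. It turns back at $\alpha=\pi/2$ onto a second branch.

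## VII. The solution away from the axis

It suffices to consider the quadrant $x>0$, $y>0$, where $z>0$. The others follow from the equatorial symmetry and from (3.4).

Put $n=2$ for $\delta\neq0$ and $n=1$ for $\delta=0$, and introduce the curve of genus $n$

$$
\Sigma:\quad W^2=\left[(k-z)^2+\rho^2\right]\prod_{a=1}^n(k^2-E_a^2),\qquad E_1=-\frac{i\cosh\eta_0}{\Omega},\quad E_2=-\frac{i\sinh\eta_0}{\Omega}. \tag{7.1}
$$

Let $R=\sqrt{(k-z)^2+\rho^2}$ be cut along $[\bar\zeta,\zeta]$ and positive at $k=0$. Outside this cut we identify $\Sigma$ with $\mathcal C$ by $W=qR/(2\Omega^2)$ for $n=2$, and by $W=R\cosh\eta/\Omega$ for $n=1$. Define

$$
u_j(\rho,z)=\frac1{\pi i}\int_\Gamma\frac{\eta\,k^j\,dk}{W}. \tag{7.2}
$$

*The Ernst potential of the spinning wormhole is*

$$
\boxed{\ \mathcal E=\exp\left\{\pi\delta+u_n-\sum_{a=1}^n\int_{E_a}^{P_a}\frac{k^n\,dk}{W}\right\},\qquad \sum_{a=1}^n\int_{E_a}^{P_a}\frac{k^j\,dk}{W}=u_j\quad(0\le j<n).\ } \tag{7.3}
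$$

The second set of equations determines the points $P_a\in\Sigma$ and the integration paths, and it is solvable by Jacobi's inversion theorem. If some $P_a$ is at infinity, the first formula is understood as a limit.

To prove (7.3), transport $F_0$ from the north axis along $z={\rm const}$ to the given point. The resulting $F(k)$ is holomorphic outside $[\bar\zeta,\zeta]$. By (5.2), its first row is $F_1=(-1,\mathcal E)/k+O(k^{-2})$ at infinity.

Bending the path to either side continues $F$ across the cut. For $k$ near $z$ the two paths differ by the semicircle used in (5.4). By analyticity, the two boundary values differ by the right factor $\mathcal N(k)$ along the whole cut. The coefficients of (5.11) are integrable near the end of the path, uniformly in $k$, so $F=O(1/R)$ at the endpoints of the cut.

Now set

$$
\Theta=\frac{i\,F_1v}{h\,F_1v^*},
$$

where $v=(ie^\eta,1)^T$ if $n=1$. From $\mathcal Nv=ihv^*$ and $hh^*=-1$ it follows that $\Theta\to1/\Theta$ both under the star and across the cut. So $\Theta$ is a function on $\Sigma$, meromorphic apart from the $\Gamma$-integral contained in $h$. Its value at $\infty^+$ is $\lambda/\mathcal E$.

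The product $R^2(F_1v)(F_1v^*)$, divided by $p_S$ if $n=2$, has no jump and no finite singularities. It is a nonzero polynomial $\Pi(k)$ of degree at most $n$. Each pole of $\Theta$ lies over a root of $\Pi$, where a drop in degree counts as a root at infinity. Since $\Theta\Theta^*=1$, there are at most $n$ poles.

Compare $\Theta$ with

$$
\tilde\Theta(P)=\exp\left\{\sum_a\int_{E_a}^{P_a}\hat\omega_P-\frac1{\pi i}\int_\Gamma\eta'\,\hat\omega_P\right\},\qquad \hat\omega_P=\frac{W\,dk'}{W'(k'-k)} .
$$

The inversion conditions in (7.3) remove its essential singularities at infinity. In the ratio $\Theta/\tilde\Theta$ the two integrals over $\Gamma$ combine, because $\hat\omega_P-\omega_P$ has no pole at $k'=k$. Their difference is holomorphic near the imaginary axis and vanishes at $\pm E_a$. The ratio is thus meromorphic on $\Sigma$, with at most $2n$ poles.

It remains to evaluate the ratio at the $2n+2$ branch points.

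- At $k=\pm E_a$ one has $v=v^*$, and the prefactor of $h$ equals $\mp i$. Leaving out the $\Gamma$-integrals, both $\Theta$ and $\tilde\Theta$ equal $-1$ at $E_a$ and $+1$ at $-E_a$.
- At $k=\zeta$ and $k=\bar\zeta$ the singular part of $F_1$ obeys $F_1\mathcal N=-F_1$. This gives $\Theta=1$, and $\tilde\Theta=1$ as well.

The ratio therefore equals 1 at more points than it has poles. If a root of $\Pi$ or a point $P_a$ falls on a branch point, one condition may be lost, but a pole is lost with it. Hence $\Theta=\tilde\Theta$, and evaluating at $\infty^+$ gives (7.3).

The metric follows from $\mathcal E$ by the usual quadratures. Its global regularity has already been established in Sections III, IV and VI.

## VIII. Properties of the solutions

### A. The throat and the ergoregion

Let $\delta=0$ and consider the equatorial plane, where $z\to0$ and $\rho\ge1$. If $\alpha<\pi/2$ or $\rho>1/\Omega$, then $R$ is real and even along $\Gamma$. Hence $u_0=0$, $P_1=E_1$, and

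$$
-g_{tt}=\exp\left\{-\frac2\pi\int_0^\alpha\frac{\phi\sin\phi\,d\phi}{\sqrt{\rho^2\sin^2\alpha-\sin^2\phi}}\right\}. \tag{8.1}
$$

For $\alpha>\pi/2$ this tends to zero as $\rho$ decreases to $1/\Omega$. The ergosurface therefore meets the equator at $\arctan x=\arccos\Omega$. This proves a relation observed numerically in [6].

At the ring one has $\mathcal E=\cos\alpha$. For $\alpha<\pi/2$, put $c=\cos\alpha$ and integrate by parts. The integral in (8.1) becomes $\int_c^1\operatorname{arccosh}(u/c)\,du/\sqrt{1-u^2}$. Its $c$-derivative is $-\pi/(2c)$, so it equals $-\frac\pi2\ln c$.

For $\alpha>\pi/2$, the part $|\phi|<\pi-\alpha$ of $\Gamma$ gives $|\cos\alpha|$ in the same way. In the remaining parts we pair $|\phi|$ with $\pi-|\phi|$. They contribute nothing to $u_1$, and they make $u_0$ equal to the period of $dk/W$ around $[E_1,-i]$. The corresponding period of $k\,dk/W$ is $\pm i\pi$, which supplies the minus sign.

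Since $w=\Omega/2$ on the throat, we have $e^{2V}-\frac14\Omega^2e^{-2V}=\cos\alpha$ at the ring. Its radius and velocity are therefore

$$
R_0=e^{-V}=\frac1{\cos(\alpha/2)},\qquad v_0=\tfrac12\Omega R_0=\sin\frac\alpha2 . \tag{8.2}
$$

The quadrupole moment is defined by $(1-\mathcal E)/(1+\mathcal E)=M/z+iJ/z^2+Q/z^3+\dots$ on the axis [24]. In (6.9), the $z^{-3}$ coefficient of $\ln f$ is $\frac{2}{\pi\Omega^3}\int_0^\alpha\phi\sin^3\phi\,d\phi$. It must equal $-2(Q+M^3/3)$, which gives

$$
Q=\frac2{9\pi}-\frac{M+M^3}{3}-\frac{2J^2}{3M}. \tag{8.3}
$$

### B. Slow rotation

The expansion parameter of [7] is $\Omega$. Expanding (1.2), (8.2) and (6.9) gives

$$
M=\frac{\Omega^2}{3\pi}\left(1+\frac25\Omega^2+\dots\right),\qquad V|_{x=y=0}=-\frac{\Omega^2}8-\frac{3\Omega^4}{64}+\dots,
$$

$$
V|_{x=0,\,y=1}=-\frac{\Omega^2}{\pi^2}+\left(\frac2{3\pi^4}-\frac4{9\pi^2}\right)\Omega^4+\dots
$$

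All three agree with [7]. We also find $C^2=1-\Omega^2/\pi^2-\Omega^4/(3\pi^2)+\dots$. The last term is printed with the opposite sign in [7], but inserting the functions $V,w$ of that paper into (4.2) gives the sign found here.

### C. Fast rotation

For $\delta=0$, Eq. (1.2) gives

$$
\frac J{M^2}=\frac\pi{\sin\alpha-\alpha\cos\alpha}>1, \tag{8.4}
$$

and this ratio decreases monotonically to 1 as $\alpha\to\pi$. In this limit $\Omega M\to1$. At fixed $\hat z=z/M$ one has $\sinh\eta\to\hat z$ and $e^\beta\to(\cosh\eta+1)/(\cosh\eta-1)$, so

$$
\mathcal E\to1-\frac2{\hat z+1-i}.
$$

This is the axis potential of the extremal Kerr metric. The convergence is uniform for complex $|\hat z|\ge2$, so all multipole moments, in units of $M$, tend to their extremal Kerr values.

Now fix $\delta>0$ and let $J\to\infty$. The right side of (6.8) is bounded, so $\Omega\to0$. By (6.6), every limit point has either $\sigma_1=\eta_0^2$, or $\eta_0=0$ and $\sigma_1=-\pi^2$.

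In the first case $d\varpi=\eta\,|d\kappa|/(\pi\sinh2\eta)$ has bounded density on $0\le\kappa\le1$. Then $\Delta=0$ bounds $\ell$, and $J=O(\Omega)$, which is a contradiction. So the second case holds, and (6.6), (6.8) give

$$
C\to0,\qquad \Omega^2J\to\cosh^2\frac{\pi\delta}2,\qquad \Omega\,\lambda^{\mp1/2}M_\pm\to\cosh\frac{\pi\delta}2 . \tag{8.5}
$$

The two ADM masses, which have opposite signs in the static solution, become positive and asymptotically equal. Both approach the extremal Kerr relation with $J$, in agreement with the numerical results of [6].

## IX. Concluding remarks

Each static BE wormhole has exactly one globally regular spinning version of the form (2.1) for each value of the angular momentum. Its Ernst potential is (7.3), and the same potential describes the corresponding spinning vacuum ring wormhole. This answers the question raised in [7], for arbitrary rotation and arbitrary asymmetry.

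The solution also shows the limitation of the perturbative approach. For $\delta=0$ the natural parameter is $\alpha$, whereas the series is in $\Omega=\sin\alpha$. The series for the mass has radius of convergence 1 and reaches only $|J|\le1/\pi$.

Our uniqueness statement concerns metrics of the form (2.1), and it does not exclude stationary wormholes with less symmetry. We have not studied stability, for which the exact backgrounds should be useful.
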